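\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{A van der Waerden type inequality\\ for positive semi-definite permanents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjecture of Yuan and Parrilo that the permanent of the Gram matrix of $n$ vectors is at most the maximum, on the sphere of radius $\sqrt n$, of the squared modulus of the product of the associated linear forms. The proof rotates the variables of a circular mean through imaginary angles. A refinement, combined with the Gaussian correlation inequality for plurisubharmonic functions, yields Pate's conjecture on $\per(A\otimes J_k)$ for $k\ge 60\,n^2\log n$.
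\end{abstract}

\section{Introduction}

This work originates in a theorem of Arias de Reyna \cite{Arias} on products of complex linear forms. Let $v_1,\dots,v_n$ be unit vectors in $\C^d$, and put
\[
\ell_j(z)=v_j^*z,\qquad P=\ell_1\cdots\ell_n,\qquad A=(a_{jl})=(v_j^*v_l)_{j,l\le n}.
\]
Thus $A$ is an arbitrary \emph{correlation matrix}, that is, a Hermitian positive semi-definite matrix with unit diagonal. Two numbers measure the size of $P$. With $d\gamma(z)=\pi^{-d}e^{-|z|^2}dz$, they are
\[
\per A=\int|P|^2\,d\gamma\qquad\text{and}\qquad r(A):=\max_{|z|^2=n}|P(z)|^2 ,
\]
where the first equality is Wick's formula. Both depend only on $A$, and continuously so. Both equal $1$ for an orthonormal system. The first is always at least $1$, by an inequality of Marcus, and Arias de Reyna proved that the second is too.

Yuan and Parrilo \cite{YP} showed that $\frac{n!}{n^n}\,r(A)\le\per A$, with equality in rank one. They conjectured that
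\begin{equation}\label{eq:YP}
\per A\le r(A).
\end{equation}
The two bounds together are the positive semi-definite analogue of the van der Waerden bounds $\frac{n!}{n^n}\le\per M\le1$ for doubly stochastic matrices $M$. Inequality \eqref{eq:YP} is known when $r(A)$ is replaced by its larger semi-definite relaxation \cite{AGGS,YP}. For $r(A)$ itself, the best bound we know of comes from polar coordinates. It carries the factor $\frac{(n+d-1)!}{n^n(d-1)!}$, where $d$ is the rank of $A$, and this is of order $(4/e)^n$ when $d=n$. We prove the conjecture in a stronger, bilinear form.

\begin{thm}\label{thm:main}
For every homogeneous polynomial $Q$ of degree $n$ on $\C^d$,
\[
\Big|\int Q\,\overline P\,d\gamma\Big|\le\max_{|z|^2=n}|P(z)\,Q(z)|.
\]
In particular, $\per A\le r(A)$ for every correlation matrix $A$.
\end{thm}

By homogeneity, the normalization of the vectors plays no role in the first assertion. Taking for $Q$ another product of linear forms gives a bound for the permanent of an arbitrary complex matrix:
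\[
\big|\per(u_j^*v_l)_{j,l\le n}\big|\le\max_{|z|^2=n}\prod_{j=1}^n|u_j^*z|\,|v_j^*z| .
\]
In the case $Q=P$, the inequality can be sharpened and extended to all exponents.

\begin{thm}\label{thm:moments}
Let $\alpha>0$ and $\tau=\Gamma(\alpha+\frac12)^2/\big(\alpha\,\Gamma(\alpha)^2\big)\in(0,1)$. Then
\[
\int|P|^{2\alpha}\,d\gamma\le\Gamma(1+\alpha)^n\,\big(1+\tau\,(r(A)-1)\big)^{\alpha}\le\Gamma(1+\alpha)^n\,r(A)^\alpha.
\]
In particular $\per A\le1+\frac\pi4\,(r(A)-1)$, and equality holds in \eqref{eq:YP} only for $A=I$.
\end{thm}

This is a converse to the moment inequality $\int|P|^{2\alpha}d\gamma\ge\Gamma(1+\alpha)^n$ of Barthe and Cordero-Erausquin \cite{BC}.

Yuan and Parrilo observed that \eqref{eq:YP} is the limiting case $k\to\infty$ of an older conjecture of Pate \cite{Pate}, see also the survey \cite{Zhang}. Writing $J_k$ for the $k\times k$ matrix of ones, it asserts that
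\begin{equation}\label{eq:Pate}
\per(A\otimes J_k)\ge(k!)^n\,(\per A)^k
\end{equation}
for all positive semi-definite $n\times n$ matrices $A$ and all $k\ge1$. This is known for $k=2$ and for $n=2$. We do not settle \eqref{eq:Pate} completely, but for each $n$ we leave only finitely many values of $k$.

\begin{thm}\label{thm:Pate}
Inequality \eqref{eq:Pate} holds for every positive semi-definite $n\times n$ matrix, $n\ge2$, as soon as $k\ge60\,n^2\log n$.
\end{thm}

The idea behind Theorem \ref{thm:main} has a parallel in \cite{BC}. There, the Ornstein--Uhlenbeck semi-group is exchanged, on circular-symmetric functions, for the semi-group of the $\overline\partial$-Laplacian. This is possible because the two kernels differ by a rotation through an imaginary angle, which a circular mean does not detect. After the exchange, the sign of the relevant quantity is decided by non-negative Hermitian matrices. We use the same freedom for $n$ circles at once, and we let the imaginary angles vary from point to point. For a suitable choice, the Jacobian is again governed by a non-negative Hermitian matrix. The correlation inequality of \cite{BC} itself enters the proof of Theorem \ref{thm:Pate}.

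Section \ref{sec:tools} describes these rotations and two further tools needed for Theorem \ref{thm:moments}. The theorems are proved in Section \ref{sec:proofs}.

\section{Rotations}\label{sec:tools}

Let $\T^n=(\R/2\pi\Z)^n$, and let $d\theta$ be its uniform probability measure. We begin with the effect of a variable imaginary rotation on a mean over $\T^n$.

\begin{fact}[Imaginary rotations]\label{fact:rot}
Let $F$ be an entire function on $\C^n$ which is $2\pi i$-periodic in each variable, and let $\rho:\T^n\to\R^n$ be smooth, with Jacobian matrix $D\rho$. Then
\[
\int_{\T^n}F(i\theta)\,d\theta=\int_{\T^n}F\big(\rho(\theta)+i\theta\big)\,\det\big(I-iD\rho(\theta)\big)\,d\theta .
\]
\end{fact}

Indeed, the form $F(w)\,dw_1\wedge\dots\wedge dw_n$ is closed on $\C^n/2\pi i\Z^n$. By Stokes' formula, the integral of its pull-back by $\theta\mapsto s\rho(\theta)+i\theta$ does not depend on $s\in[0,1]$.

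Our choice of $\rho$ rests on the classical diagonal scaling of positive definite matrices \cite{MO}. For $\theta\in\T^n$, consider the real correlation matrix
\[
A^\theta=\Big(\Re\big(e^{-i\theta_j}a_{jl}\,e^{i\theta_l}\big)\Big)_{j,l\le n},
\]
which is positive definite whenever $A$ is. Let $V$ be the matrix with columns $v_j$. Then $A=V^*V$, and the point $z=Vx$ satisfies $\ell_j(z)=(Ax)_j$ and $|z|^2=x^*Ax$.

\begin{lem}[Choice of the radii]\label{lem:radii}
Assume that $A$ is positive definite. For each $\theta\in\T^n$ there is a unique $y=y(\theta)\in(0,\infty)^n$ such that the numbers
\[
x_j=y_je^{i\theta_j},\qquad q_j=\overline{x_j}\,(Ax)_j
\]
satisfy $\Re\,q_j=1$ for all $j$. The map $\theta\mapsto y(\theta)$ is smooth, and
\[
x^*Ax=y\cdot A^\theta y=n,\qquad\prod_jy_j^{-2}\le r(A).
\]
\end{lem}

\begin{proof}
We have $\Re\,q_j=y_j(A^\theta y)_j$. So the conditions say that $y$ is a critical point of
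\[
y\mapsto\tfrac12\,y\cdot A^\theta y-\sum_j\log y_j .
\]
This function has a positive definite Hessian, and it tends to $+\infty$ at the boundary of $(0,\infty)^n$ and at infinity. It therefore has exactly one critical point, which is smooth in $\theta$ by the implicit function theorem. Summing over $j$ gives $x^*Ax=y\cdot A^\theta y=n$. Finally $|q_j|\ge1$, so $y_j^{-1}\le|(Ax)_j|=|\ell_j(Vx)|$, and $|Vx|^2=n$.
\end{proof}

The next estimate is the main point.

\begin{lem}[The Jacobian]\label{lem:jac}
In the setting of Lemma \ref{lem:radii}, put $\rho_j(\theta)=\log y_j(\theta)$. Then
\[
\big|\det(I-iD\rho)\big|\le\prod_{j=1}^n|q_j| .
\]
\end{lem}

\begin{proof}
The matrix $K=(\overline{x_j}\,a_{jl}\,x_l)$ is Hermitian and positive definite, and its row sums are the $q_j$. Write $K=S+iT$ with $S,T$ real, and write $\diag(q)=I+i\Sigma$ with $\Sigma$ real and diagonal. With $w=\rho+i\theta$ we have $x_j=e^{w_j}$, hence
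\[
dq_j=q_j\,\overline{dw_j}+\sum_lK_{jl}\,dw_l .
\]
The real part of the left-hand side vanishes, so $(I+S)\,d\rho+(\Sigma-T)\,d\theta=0$. Therefore
\[
I-iD\rho=(I+S)^{-1}\big(I+S-iT+i\Sigma\big)=(I+S)^{-1}\big(\diag(q)+\overline K\big).
\]
The principal minors $\det K_J$ are non-negative and coincide with those of $\overline K$. Since $|q_j|\ge1$, we get
\[
\big|\det\big(\diag(q)+\overline K\big)\big|=\Big|\sum_{J\subset\{1,\dots,n\}}\det K_J\prod_{j\notin J}q_j\Big|\le\det(I+K)\prod_j|q_j| .
\]
Now $I+S$ is the average of the positive definite matrices $I+K$ and $I+\overline K$, which have the same determinant. The concavity of $\log\det$ gives $\det(I+K)\le\det(I+S)$, and the lemma follows.
\end{proof}

These facts suffice for Theorem \ref{thm:main}. For Theorem \ref{thm:moments} we also need to follow $r$ along the path
\[
A_t=tA+(1-t)I,\qquad t\in[0,1].
\]
This is the covariance obtained when each coordinate of a Gaussian vector of covariance $A$ undergoes its own Ornstein--Uhlenbeck evolution.

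\begin{lem}[Decay of the maximum]\label{lem:decay}
For $t\in[0,1]$ we have $1\le r(A_t)\le1+t\,(r(A)-1)$.
\end{lem}

\begin{proof}
The case $t=0$ is clear, and $t=1$ follows by continuity. For $s\in(0,1)$, the matrix $A_s$ is positive definite, and optimizing over dilations shows that
\begin{equation}\label{eq:var}
\log r(A_s)=\max_{X\in\C^n}\Big(\sum_j\log|X_j|^2-X^*A_s^{-1}X+n\Big).
\end{equation}
Fix $t\in(0,1)$. Let $X$ be a maximizer for $s=t$, and put $x=A_t^{-1}X$. The first order conditions read $x_j=1/\overline{X_j}$. Hence $x^*A_tx=n$ and $r(A_t)=\prod_j|x_j|^{-2}$.

We claim that $|X_j|\ge1$ for every $j$. This is Ortega-Moreno's form \cite{OM} of Ball's complex plank theorem \cite{Ball}, and here is the short argument. Realize $A_t$ as the Gram matrix of a basis of unit vectors $v_j$ in $\C^n$, so that $X=(\ell_j(z))_j$ for a maximizer $z$ of $|P|^2e^{-|\cdot|^2}$. On the complex line $z+\C v_j$, parametrized by $\zeta=\ell_j$, this function has the form $|\zeta|^2e^{-|\zeta|^2}|W(\zeta)|^2$ with $W$ a polynomial. If $|X_j|<1$, the maximum principle for $W$ provides a point of the unit circle where the function is strictly larger. This proves the claim, and with it $r(A_t)\ge1$.

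Keep $X$ fixed in \eqref{eq:var} and differentiate at $s=t$. The lower right derivative of $\log r(A_s)$ at $t$ is then at least
\[
x^*(A-I)x=\frac1t\sum_j\big(1-|x_j|^2\big)\ge\frac1t\Big(1-\prod_j|x_j|^2\Big)=\frac1t\Big(1-\frac1{r(A_t)}\Big).
\]
So the continuous function $t\mapsto(r(A_t)-1)/t$ has a non-negative lower right derivative on $(0,1)$. It is therefore non-decreasing on $(0,1]$.
\end{proof}

The last tool is a form of Boole's identity in several variables. Identities of this kind for real hyperplane arrangements are due to Aomoto and Forrester \cite{AF}. We derive the one we need from the Euler--Jacobi formula, which Mart\'inez and Ortega-Moreno \cite{MaOM} applied to similar equations in their work on the real polarization problem.

The Euler--Jacobi formula \cite[Chapter 5]{GH} is the following statement. Let $g_1,\dots,g_n$ be polynomials on $\C^n$, of degrees $d_1,\dots,d_n$, whose leading homogeneous parts have no common zero other than $0$. If all the common zeros of the $g_j$ are simple, then the sum of $h/\det Dg$ over these zeros vanishes for every polynomial $h$ of degree less than $\sum_j(d_j-1)$.

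\begin{lem}[Boole's identity]\label{lem:boole}
Let $Y$ be a centered real Gaussian vector in $\R^n$ with positive definite covariance $C$. Then, for all $\beta_1,\dots,\beta_n>0$,
\[
\E\exp\Big(-\frac12\sum_{j,l}C_{jl}\,\frac{\beta_j}{Y_j}\,\frac{\beta_l}{Y_l}\Big)=e^{-(\beta_1+\dots+\beta_n)} .
\]
\end{lem}

\begin{proof}
Let $u_1,\dots,u_n$ be a basis of $\R^n$ with Gram matrix $C$, and set
\[
\Psi(\xi)=\xi-\sum_j\frac{\beta_j}{u_j\cdot\xi}\,u_j .
\]
Expanding $|\Psi(\xi)|^2$, we see that the lemma amounts to $\int e^{-|\Psi|^2/2}=(2\pi)^{n/2}$. It thus suffices to show that $\Psi$ preserves Lebesgue measure.

The hyperplanes $u_j^\perp$ cut $\R^n$ into $2^n$ open cones. On each cone, $\Psi$ is the gradient of $\frac12|\xi|^2-\sum\beta_j\log|u_j\cdot\xi|$. This function is uniformly convex and tends to $+\infty$ at the boundary, so $\Psi$ maps each cone diffeomorphically onto $\R^n$. We must show that the sum of $1/\det D\Psi$ over each fiber equals $1$.

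Fix $\eta\in\R^n$ and put $c_j=u_j\cdot\eta$. Through $\xi=\eta+\sum s_ju_j$, the fiber over $\eta$ is in bijection with the real solutions of
\[
f_j(s):=s_j\big(c_j+(Cs)_j\big)-\beta_j=0,\qquad j=1,\dots,n,
\]
and $\det D\Psi=\det\big(I+\diag(s_j^2/\beta_j)\,C\big)$. For $J\subset\{1,\dots,n\}$, the analogous system with data $(C_J,c_J,\beta_J)$ has $2^{|J|}$ real solutions. Denote by $\Lambda_J$ the sum of the inverses of the corresponding determinants, with $\Lambda_\emptyset=1$.

Consider the cubics $g_j=s_jf_j$. Their leading parts $s_j^2(Cs)_j$ have no common zero other than $0$, because all principal submatrices of $C$ are invertible. For each $J$, extending a solution of the subsystem by zeros gives a common zero of the $g_j$ with support $J$. This produces $3^n$ distinct zeros, which by B\'ezout's theorem are all of them. At such a zero,
\[
\partial_lg_j=-\beta_j\delta_{jl}\quad(j\notin J),\qquad\partial_lg_j=\beta_j\delta_{jl}+s_j^2C_{jl}\quad(j\in J),
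\]
so that
\[
\det Dg=(-1)^{n-|J|}\,\beta_1\cdots\beta_n\,\det\big(I+\diag(s_j^2/\beta_j)_{j\in J}\,C_J\big)\ne0 .
\]
The Euler--Jacobi formula with $h=1$ gives $\sum_J(-1)^{n-|J|}\Lambda_J=0$. By induction on $n$ we have $\Lambda_J=1$ for every proper subset $J$. Hence $\Lambda_{\{1,\dots,n\}}=1$ as well.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Adding unused coordinates changes neither side of the inequality, so we may assume that $d\ge n$. By continuity, we may then assume that the $v_j$ are linearly independent, so that $A$ is positive definite.

On holomorphic polynomials, the adjoint in $L^2(\gamma)$ of multiplication by $\ell_j$ is the derivative $\partial_{v_j}$. Consequently
\[
\int Q\,\overline P\,d\gamma=\partial_{v_1}\cdots\partial_{v_n}Q ,
\]
which is the coefficient of $x_1\cdots x_n$ in the polynomial $Q(Vx)$. This coefficient is a mean over the torus:
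\[
\int Q\,\overline P\,d\gamma=\int_{\T^n}F(i\theta)\,d\theta,\qquad F(w)=e^{-(w_1+\dots+w_n)}\,Q\Big(\sum_je^{w_j}v_j\Big).
\]
We apply Fact \ref{fact:rot} with the map $\rho$ of Lemma \ref{lem:jac}. Let $x=x(\theta)$ be given by Lemma \ref{lem:radii}, and put $z_\theta=Vx$. Then
\[
|z_\theta|^2=n,\qquad|F(\rho+i\theta)|=\frac{|Q(z_\theta)|}{\prod_j|x_j|},\qquad\frac{|q_j|}{|x_j|}=|\ell_j(z_\theta)| .
\]
Lemma \ref{lem:jac} now yields
\[
\Big|\int Q\,\overline P\,d\gamma\Big|\le\int_{\T^n}|Q(z_\theta)|\prod_j\frac{|q_j|}{|x_j|}\,d\theta=\int_{\T^n}|P(z_\theta)\,Q(z_\theta)|\,d\theta\le\max_{|z|^2=n}|P(z)Q(z)| .
\]
The choice $Q=P$ gives \eqref{eq:YP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
By continuity we may assume that $A$ is positive definite. Put $p=2\alpha$, and let $Z$ have law $\gamma$. For fixed $\theta\in\T^n$, the real Gaussian variables
\[
Y_j=\sqrt2\,\Re\big(e^{-i\theta_j}\ell_j(Z)\big)
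\]
have covariance matrix $A^\theta$. Multiply the identity of Lemma \ref{lem:boole} by $\prod\beta_j^{p-1}$, integrate over $\beta\in(0,\infty)^n$, and substitute $\beta_j=|Y_j|s_j$. This gives
\begin{equation}\label{eq:dual}
\E\Big[H(\theta')\prod_j|Y_j|^p\Big]=\Gamma(p)^n,\qquad H(\vartheta):=\int_{(0,\infty)^n}e^{-\frac12s\cdot A^\vartheta s}\prod_js_j^{p-1}\,ds .
\end{equation}
Here $\theta'_j=\theta_j$ if $Y_j>0$, and $\theta_j'=\theta_j+\pi$ otherwise.

We bound $H$ from below, uniformly on $\T^n$. Let $b=\int_0^\infty s^{p-1}e^{-s^2/2}ds$, and let $\chi_1,\dots,\chi_n$ be independent with density $b^{-1}s^{p-1}e^{-s^2/2}$ on $(0,\infty)$. Then $\E\chi_j^2=p$ and $(\E\chi_j)^2=p\tau$, which shows in passing that $\tau<1$. For any $y\in(0,\infty)^n$, the substitution $s_j=y_j\chi_j$ and Jensen's inequality give
\begin{align*}
H(\vartheta)&=b^n\prod_jy_j^p\;\E\exp\Big(\frac12\sum_j\chi_j^2-\frac12\sum_{j,l}A^\vartheta_{jl}\,y_jy_l\,\chi_j\chi_l\Big)\\
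&\ge b^n\prod_jy_j^p\;\exp\Big(\frac p2\big(n-y\cdot(A_\tau)^\vartheta y\big)\Big).
\end{align*}
Choose for $y$ the vector that Lemma \ref{lem:radii} attaches to $A_\tau$ and $\vartheta$. We obtain $H(\vartheta)\ge b^n\,r(A_\tau)^{-\alpha}$.

For $n=1$, identity \eqref{eq:dual} says that $\Gamma(p)/b=\E|g|^p$, where $g$ is a standard real Gaussian variable. Hence
\begin{equation}\label{eq:real}
\E\prod_j|Y_j|^p\le\big(\E|g|^p\big)^n\,r(A_\tau)^\alpha .
\end{equation}
Now average over $\theta$. For fixed $Z$, the mean of $|Y_j|^p$ over $\theta_j$ equals $\kappa\,|\ell_j(Z)|^p$ for some constant $\kappa$ depending only on $p$. Taking expectations shows that $\kappa\,\Gamma(1+\alpha)=\E|g|^p$. Thus
\[
\int|P|^{2\alpha}d\gamma\le\Gamma(1+\alpha)^n\,r(A_\tau)^\alpha,
\]
and Lemma \ref{lem:decay} gives both inequalities of the theorem. For $\alpha=1$ we have $\tau=\pi/4$, so $\per A=r(A)$ forces $r(A)=1$. By inequality \eqref{eq:pair} below, this implies $A=I$.
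\end{proof}

Before turning to Theorem \ref{thm:Pate}, we record some lower bounds for the normalized moments
\[
N_k=\frac1{(k!)^n}\int|P|^{2k}\,d\gamma=\frac{\per(A\otimes J_k)}{(k!)^n} .
\]
The correlation inequality of \cite{BC} implies that $\int|FG|^2d\gamma\ge\int|F|^2d\gamma\int|G|^2d\gamma$ for homogeneous polynomials $F$ and $G$. For products of linear forms, this case goes back to Lieb \cite{Lieb}. When $n=2$ and $|a_{12}|=t$, expanding the permanent shows that $N_k$ equals
\[
\phi_k(t):=\sum_{m=0}^k\binom km^2t^{2m}=\int_{\T}|1+te^{i\theta}|^{2k}\,d\theta .
\]
Hence, for every family $\mathcal M$ of disjoint pairs of indices,
\begin{equation}\label{eq:matching}
N_k\ge\prod_{\{j,l\}\in\mathcal M}\phi_k\big(|a_{jl}|\big).
\end{equation}
The integral formula shows that $\phi_k(t)^{1/k}$ increases to $(1+t)^2$ with $k$. We have already proved that $N_k\le r(A)^k$, so
\begin{equation}\label{eq:pair}
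r(A)\ge\big(1+|a_{jl}|\big)^2\qquad(j\ne l).
\end{equation}
Next, every holomorphic polynomial satisfies $|F(z)|^2\le e^{|z|^2}\int|F|^2d\gamma$. Apply this to $F=P^k$ at a maximum point of $|P|$ on the sphere $|z|^2=kn$. Since $k!\le e\sqrt k\,(k/e)^k$, we get
\begin{equation}\label{eq:peak}
N_k\ge r(A)^k\,\big(e\sqrt k\,\big)^{-n}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:Pate}]
Both sides of \eqref{eq:Pate} vanish if $A$ has a zero diagonal entry. Otherwise, they scale in the same way when $A$ is replaced by $DAD$ with $D$ positive and diagonal. So we may assume that $A$ is a correlation matrix, and we have to show that $N_k\ge N_1^k$. Let $a=\max_{j\ne l}|a_{jl}|$.

Suppose first that $a\le1/(3n)$, and put $\sigma=\sum_{j<l}|a_{jl}|^2$. Since $k\ge3n$, we have for $0\le t\le1/(3n)$
\[
\frac1k\log\phi_k(t)\ge\frac1{3n}\log\phi_{3n}(t)\ge\frac1{3n}\log\big(1+9n^2t^2\big)\ge3n\,t^2\log2\ge2n\,t^2 .
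\]
Sort the pairs $\{j,l\}$ according to the residue of $j+l$ modulo $n$. This gives $n$ families, each consisting of disjoint pairs. Averaging the logarithm of \eqref{eq:matching} over these families, we obtain
\[
\frac1k\log N_k\ge2\sigma .
\]
In the other direction, let $B$ be the matrix with entries $|a_{jl}|$ off the diagonal and zeros on the diagonal. Its operator norm is at most $1/3$, and $\Tr B^2=2\sigma$. A permutation is determined by its set of non-trivial cycles, and the total $B$-weight of the cycles of length $m$ is at most $\frac1m\Tr B^m$. Therefore
\[
\log N_1\le\log\per(I+B)\le\sum_{m\ge2}\frac{\Tr B^m}m\le\sigma\sum_{m\ge2}3^{2-m}=\frac32\,\sigma ,
\]
which settles this case.

Suppose now that $a>1/(3n)$. By \eqref{eq:pair} we have $r(A)\ge1+\frac2{3n}$, and so $1-1/r(A)\ge\frac1{2n}$. Theorem \ref{thm:moments} gives
\[
\frac{N_1}{r(A)}\le1-\Big(1-\frac\pi4\Big)\Big(1-\frac1{r(A)}\Big)\le1-\frac1{10n}\le e^{-1/(10n)} .
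\]
Together with \eqref{eq:peak}, this yields
\[
\log\frac{N_k}{N_1^k}\ge\frac k{10n}-n\Big(1+\frac12\log k\Big).
\]
The right-hand side is non-negative when $k/(2+\log k)\ge5n^2$. The function $k/(2+\log k)$ is increasing for $k\ge1$. At $k=60\,n^2\log n$, the condition becomes
\[
10\log n\ge2+\log60+\log\log n,
\]
which holds for all $n\ge2$.
\end{proof}

We close with two comments, the first on the real case. The argument leading to \eqref{eq:real} applies to any real correlation matrix $C$, with only the angles $0$ and $\pi$. It bounds $\E\prod|Y_j|^p$ by $(\E|g|^p)^n\,r_\R(C_\tau)^{p/2}$, where $r_\R$ is the maximum over the real sphere. This is an upper counterpart to the real Gaussian product inequality, recently proved by Ouimet and Greaves \cite{OG}. Our passage from $A_\tau$ back to $A$, however, relies on the maximum principle, and the claim $|X_j|\ge1$ in Lemma \ref{lem:decay} is false over $\R$. For three equally spaced lines in the plane, the smallest coordinate of a maximizer has modulus $\sqrt3/2$.

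The second comment concerns what remains of Pate's conjecture. For $Q=P$, the function $F$ in the proof of Theorem \ref{thm:main} satisfies $N_k=\int_{\T^n}F(i\theta)^k\,d\theta$ for every $k$. When $n=2$ it is non-negative on the torus, and \eqref{eq:Pate} is Jensen's inequality. For larger $n$, we do not know whether the torus can be deformed so that $F$ and the real part of the Jacobian are both non-negative. Such a deformation would make $(N_k)$ the moment sequence of a non-negative random variable, and would prove \eqref{eq:Pate} for all $k$.

\end{document}
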